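\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:}}{\hfill$\square$\medskip}
\def\g{\mathfrak g}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\R{\mathbb R}

\title{On the Functional Equation for Ground States\\ of Product Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the functional equation
$$
d_xd_yd_z\Big(\langle\nabla_xu(x,y),\nabla_xu(x,z)\rangle+\text{cyclic terms}\Big)=0,
$$
which says that $\prod_{i<j}e^{u(x_i,x_j)}$ is an eigenfunction of a Hamiltonian
without three-body forces. The particles move on a complete analytic Riemannian
manifold of any dimension. We assume no translation or rotation invariance, and
nothing about the behaviour at collisions. Every solution is assembled from a
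Gaussian and three one-dimensional families, of which the third appears to be
new. In dimension two or more, only Gaussians are regular away from collisions.
\end{abstract}

\section{Introduction}
Our aim is to find all real pair functions $u$ for which
$$
\Psi=\exp\Big(\sum_i w(x_i)+\sum_{i<j}u(x_i,x_j)\Big),\qquad x_1,\dots,x_N\in M,\quad N\ge3,
$$
solves a Schr\"odinger equation with only one- and two-body potentials. Here
$M$ is a connected open subset of a complete real-analytic Riemannian manifold
of dimension $d$. Write $\Gamma(f,g)=\langle df,dg\rangle$. The three-body part
of $\Delta\Psi/\Psi$ is $2\sum_{i<j<k}T(x_i,x_j,x_k)$, where
$$
T=\Gamma_x\big(u(x,y),u(x,z)\big)+\Gamma_y\big(u(y,z),u(y,x)\big)
+\Gamma_z\big(u(z,x),u(z,y)\big).
$$
It is locally a sum of two-body terms exactly when
\begin{equation}
d_xd_yd_z\,T=0. \label{main}
\end{equation}
Call $u$ \emph{admissible} if it is real, symmetric and analytic on a dense
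open subset of $M\times M$, and $K=d_xd_yu$ is meromorphic (locally a quotient
of analytic tensors by analytic functions) off the diagonal $x=y$. Any
singularity is allowed on the diagonal. Equation (\ref{main}) involves only
$K$, so we ignore \emph{trivial} terms, those locally of the form
$w_1(x)+w_2(y)$.

\begin{thm}
Let $M$ be an interval. Up to trivial terms, the admissible solutions of
(\ref{main}) are
\begin{align*}
{\rm (A)}\quad &u=g\log\sigma(x-y)+c\,xy,\\
{\rm (B)}\quad &u=g\log\big(X(x)-X(y)\big),&& X'^2=P(X),\quad \deg P\le4,\\
{\rm (Q)}\quad &u=g\log\frac{X(x)-X(y)}{X(x)+X(y)},&& X'^2=\alpha X+\beta X^3 .
\end{align*}
Here $\sigma$ is the Weierstrass $\sigma$-function or a degeneration of it,
$P$ is a polynomial and $X$ is nonconstant.
\end{thm}

In both theorems the constants and the functions $X$ may be complex, provided
that $K$ is real. The three families correspond to the following data, in which
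$P\ne0$ and $\eta$ are polynomials.
\begin{center}
\begin{tabular}{c|c|c|c}
type & $E(s,t)$ & $P(s)$ & $\eta(s)$\\ \hline
A & $\sigma(s-t)$ & $1$ & constant\\
B & $s-t$ & degree $\le4$ & degree $\le2$\\
Q & $(s-t)/(s+t)$ & $\alpha s+\beta s^3$ & multiple of $s$
\end{tabular}
\end{center}
Theorem 1 is the one-dimensional case of

\begin{thm}
Let $u$ be an admissible solution of (\ref{main}), with $d$ arbitrary. Every
nonempty open subset of $M$ contains a nonempty open set $U$ such that on
$U\times U$, up to trivial terms,
\begin{equation}
u=\sum_{\mathcal B}g_{\mathcal B}\sum_{a,b\in\mathcal B}m_am_b
\log E_{\mathcal B}\big(X_a(x),X_b(y)\big)+\sum_i c_i\,Y_i(x)Y_i(y).
\label{form}
\end{equation}
The sums are finite and may be empty. The blocks $\mathcal B$ are disjoint sets
of indices, each with a type A, B or Q and with data
$E_{\mathcal B},P_{\mathcal B},\eta_{\mathcal B,i}$ from that row of the table.
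The $m_a$ are nonzero constants. The functions $X_a$ are analytic and
nonconstant, the $Y_i$ are real and analytic, and for $a\in\mathcal B$ and all
$b,i,j$
\begin{equation}
\Gamma(X_a,X_b)=\delta_{ab}\frac{P_{\mathcal B}(X_a)}{m_a},\qquad
\Gamma(Y_i,X_a)=\eta_{\mathcal B,i}(X_a),\qquad \Gamma(Y_i,Y_j)=\delta_{ij}.
\label{gram}
\end{equation}
Conversely, every such $u$ satisfies (\ref{main}).
\end{thm}

\begin{col}
Let $d\ge2$, and let $u$ be a real symmetric solution of (\ref{main}) that is
analytic off the diagonal. Then $u=\sum c_iY_i(x)Y_i(y)+w(x)+w(y)$, with
functions $Y_i$ on all of $M$ whose gradients are orthonormal. If $M=\R^d$ the
$Y_i$ are affine. If $M$ is compact then $u=w(x)+w(y)$.
\end{col}

\noindent{\bf Remarks:} $(i)$ We have not found the family Q in the literature.
It contains the lemniscatic function $X=\wp(x;g_2,0)$ and its degenerations.
With $X=x^2$ it gives the state
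$$
\Psi=e^{-\omega\sum x_i^2/2}\prod_{i<j}\bigg|\frac{x_i^2-x_j^2}{x_i^2+x_j^2}\bigg|^{g},
$$
which off its singular set satisfies $H\Psi=N\omega\Psi$ for
$$
H=\sum_i\big(-\partial_i^2+\omega^2x_i^2\big)+\sum_{i<j}\bigg(
\frac{2g(g-1)}{(x_i-x_j)^2}+\frac{2g(g-1)}{(x_i+x_j)^2}-\frac{4g^2}{x_i^2+x_j^2}\bigg).
$$
For $g,\omega>0$ it is square integrable and positive in each chamber. Its
complex poles along $x_i=\pm ix_j$ distinguish it from the families A and B.
\newline
$(ii)$ The form (\ref{form}) on $U\times U$ determines $K$ everywhere by
analytic continuation. Examples with $d>1$ are $X=|x|^2$ on $\R^d$, a height
function $X$ on a sphere, and the eigenvalues $X_a$ of a symmetric matrix.
\newline
$(iii)$ Completeness is used only in Lemma \ref{finite}, and cannot be omitted.
Near the origin of $\R^2$ take the metric with
$|df|^2=f_1^2+f_2^2+f_1(x_1f_2-x_2f_1)$, where $f_i=\partial f/\partial x_i$.
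Then $u=x_1y_1+x_2y_2$ solves (\ref{main}), but is not of the form
(\ref{form}).
\newline
$(iv)$ Trivial terms include $|x-y|$, which accounts for contact interactions
on the line. Hard cores and complex pair functions lie outside our hypotheses.
\medskip

The question of which many-body systems with pair interactions have a ground
state of product type goes back to Sutherland \cite{Su} and Calogero \cite{Ca}.
They took $d=1$ and $u=u(x-y)$, and found the family A. In that setting
(\ref{main}) becomes the determinantal equation
$$
\begin{vmatrix}1&1&1\\ f(a)&f(b)&f(c)\\ f'(a)&f'(b)&f'(c)\end{vmatrix}=0,
\qquad a+b+c=0,\qquad f=u''.
$$
Buchstaber and Perelomov \cite{BP} treated its version for three different
functions, and Braden and Byatt-Smith \cite{BB} solved both versions for three
times differentiable functions. External fields were classified by Inozemtsev
and Meshcheryakov \cite{IM} and by Koprucki and Wagner \cite{KW}, still with
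$u=u(x-y)$. The family B is known from the Inozemtsev models and their
quasi-exactly solvable relatives \cite{GGR,LT}, and the weights $m_am_b$ are
those of the multispecies identities of Sen \cite{Se} and of Langmann and
Takemura \cite{LT}. For $d>1$, the Hamiltonians of Calogero and Marchioro
\cite{CM} and of Beau and del Campo \cite{BC} have radial $u$ and retain a
three-body term. Azhari and Truong \cite{AT} wrote down the planar
translation-invariant equation, noted that perpendicular copies of A solve it,
and argued that a radial solution must be harmonic. The classifications in
these works prescribe how $u$ depends on the two positions. In Theorem 2 that
dependence, and the one-dimensional nature of every singular interaction, are
conclusions.

\section{Proofs}
We first check that the listed functions are solutions. For the converse we
study the space $W$ spanned by the derivatives of $u(x,y)$ with respect to $y$.
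We show that, apart from a finite-dimensional part, $W$ consists of functions of
a few variables $\lambda_a$ with orthonormal gradients. Each $\lambda_a$ then
turns out to parametrise an algebraic curve of genus at most one, which gives
the first sum in (\ref{form}). What remains has finite rank, and completeness
forces it to be Gaussian.

One observation drives most of the argument. Equation (\ref{main}) makes $W$ an
algebra under $\Gamma$ in which products span very little: multiplying two
elements raises the order of the $y$-derivatives by only one. On the other
hand, because the metric is positive, squaring nearly doubles the order of a
zero. Comparing these two rates replaces the elimination of derivatives by
which such equations are usually solved.

The assertions are local, so we shrink $M$ whenever convenient. A kernel has
\emph{finite rank} if it is a finite sum of products of a factor in $x$ and a
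factor in $y$.

\begin{lem}\label{suff}
Let $u_1$ be the first sum in (\ref{form}) and let
$u_0=\sum c_{ij}Y_i(x)Y_j(y)$ be symmetric. Assume the first two relations in
(\ref{gram}). Then $u_0+u_1$ satisfies (\ref{main}) if and only if $u_0$ does.
This is so when the third relation holds.
\end{lem}
\begin{pf}
For $u_1$ we have
$T=\sum_{\mathcal B}g_{\mathcal B}^2\sum_{a,b,c\in\mathcal B} m_am_bm_c\,
\tau\big(X_a(x),X_b(y),X_c(z)\big)$, where
$$
\tau(s_1,s_2,s_3)=P(s_1)\,\partial_{s_1}\!\log E(s_1,s_2)\,
\partial_{s_1}\!\log E(s_1,s_3)+\text{cyclic terms}.
$$
In type A this is a sum of pair terms, by the identity
$(\zeta(a)+\zeta(b)+\zeta(c))^2=\wp(a)+\wp(b)+\wp(c)$ for $a+b+c=0$ \cite{WW}.
In type B it is the second divided difference of $P$, a polynomial of degree at
most two. In type Q,
$$
\tau=4s_1s_2s_3\bigg(\frac{\alpha+\beta s_1^2}{(s_1^2-s_2^2)(s_1^2-s_3^2)}
+\text{cyclic terms}\bigg)=0 .
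$$
The terms of $T$ that mix $u_0$ and $u_1$ are multiples of
$Y_j(z)\,(\eta(s)\partial_s+\eta(t)\partial_t)\log E(s,t)$, with $s=X_a(x)$ and
$t=X_b(y)$, and their permutations. The factor after $Y_j(z)$ is zero in types
A and Q and affine in $s,t$ in type B. So these terms do not contribute to
(\ref{main}). Finally, if the $\Gamma(Y_i,Y_j)$ are constant, each term of $T$
for $u_0$ involves only two points.
\end{pf}

\begin{lem}\label{line}
Let $d=1$. Then $K$ is meromorphic on $J\times J$, diagonal included, for some
subinterval $J$.
\end{lem}
\begin{pf}
With $K=u_{xy}$, equation (\ref{main}) reads
\begin{equation}
\partial_x\big(K(x,y)K(x,z)\big)+\partial_y\big(K(x,y)K(y,z)\big)
+\partial_z\big(K(x,z)K(y,z)\big)=0. \label{oned}
\end{equation}
Choose separated intervals $U<U'$ with $K$ analytic on $U\times U'$. Let $V$ be
the span of the functions $K(\cdot,z)$, $z\in U'$, on $U$. For $v\in V$,
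equation (\ref{oned}) says that
$$v(x)K_x+v(y)K_y+\big(v'(x)+v'(y)\big)K$$
extends analytically to $U\times U$. If $\dim V\ge4$ then at a general point,
taken as origin, $V$ contains functions with leading terms $1,x,x^3$. The three
linear equations for $K_x,K_y,K$ have determinant $(y-x)^3+\cdots$, and
Cramer's rule gives the claim.

If $\dim V\le3$ then $K=\sum a_i(x)b_i(y)$ on $U\times U'$, with the $a_i$ and
the $b_i$ linearly independent combinations of slices of $K$. By continuation
this formula holds for $x<y$ in an interval $J$ between $U$ and $U'$, on which
the $a_i,b_i$ are analytic. By (\ref{oned}) for $x<y<z$, the span of the $a_i$
is closed under $v\mapsto(v^2)'$, and so is the span of the $b_i$. In a
finite-dimensional space with this property no nonzero element has a zero of
order $m\ge2$, since the operation raises $m$ to $2m-1$. So the space either has
dimension at most one, or is spanned by two one-dimensional subspaces, each
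defined by vanishing at a point. Such subspaces are closed under the operation,
and $(v^2)'=cv$ makes $v$ affine. Hence $K=\alpha+\beta x+\gamma y+\delta xy$
for $x<y$. The coefficient of $xyz$ in (\ref{oned}) gives $\delta=0$. Those of
$x,y,z$ then give $\beta(3\beta+\gamma)=\beta\gamma=\gamma(\beta+3\gamma)=0$.
So $K$ is constant.
\end{pf}

When $d=1$ we now replace $M$ by $J$. For any $d$, let $\Omega$ be the part of
the domain of meromorphy of $K$ on which $K$ is analytic, and call $x,y$
\emph{compatible} if $(x,y)\in\Omega$. The poles of $K$ are the zeros of its
local denominators in lowest terms. So a point compatible with one point is
compatible with a dense open set of points. After shrinking $M$, every point has
this property.

A \emph{probe} $\mu$ is a finite linear combination of partial derivatives of
positive order, evaluated at points of $M$. Probes are compatible if their base
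points are. Put $f_\mu(x)=\mu_y\,u(x,y)$, modulo locally constant functions,
and let $W$ be the space of all $f_\mu$. The form $df_\mu$ is meromorphic on
$M$ less a finite set (on all of $M$ if $d=1$). It therefore vanishes
identically if it vanishes on an open set. As $\nu(f_\mu)=\mu(f_\nu)$ for
compatible probes, we obtain:
\begin{itemize}
\item[(P)] $f_\mu=0$ if and only if $\mu(f_\zeta)=0$ for all tangent vectors
$\zeta$ based in some open set of points compatible with $\mu$. In particular
$f_\mu$ depends only on the functional that $\mu$ defines on $W$.
\end{itemize}
Applying compatible probes $\mu,\nu$ to two of the variables in (\ref{main})
gives
\begin{equation}
\Gamma(f_\mu,f_\nu)=-f_{\mu\triangleleft\nu}-f_{\nu\triangleleft\mu},\qquad
\text{where }(\mu\triangleleft\nu)(\phi)=\mu\big(\Gamma(f_\nu,\phi)\big).
\label{prod}
\end{equation}
The probe $\mu\triangleleft\nu$ has no new base points, and its order exceeds
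that of $\mu$ by at most one. Applying a probe to just one variable gives:
\begin{itemize}
\item[(L)] For $f\in W$, the Lie derivative of $K$ along $\nabla f$, acting in
both variables, has finite rank, with factors in $dW$.
\end{itemize}

Let $R^n_x$ be the space of $n$-jets at $x$, modulo constants, of the $f_\mu$
with $\mu$ compatible with $x$. Let $\g_n(x)$ be the kernel of
$R^n_x\to R^{n-1}_x$. Its nonzero elements are the leading Taylor forms of
degree $n$. By (P), $R^n_x$ is spanned by the jets of the $f_\zeta$ with
$\zeta$ based in any prescribed open set. So shrinking $M$ does not change it,
and we may assume that $R^1,R^2,R^3$ are analytic vector bundles.

\begin{lem}\label{symbol}
After shrinking $M$, there are analytic orthonormal one-forms
$\theta_1,\dots,\theta_k$, $k\ge0$, such that at every point $\g_n$ contains
$\theta_1^n,\dots,\theta_k^n$ for $n\ge1$ and is spanned by them for $n\ge3$.
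\end{lem}
\begin{pf}
Fix $x$ and let $\Gamma_0$ be the Euclidean version of $\Gamma$ on $T_xM$. Any
two jets can be represented by compatible probes. So (\ref{prod}) gives
$\Gamma_0(\g_m,\g_n)\subset\g_{m+n-2}$ for $m,n\ge2$. Also, if $f$ has leading
form $p$ of degree $m>n$ and $n\le3$, then the lowest Taylor coefficients of the
section $j^nf$ of $R^n$ lie in $R^n_x$. Thus all derivatives of $p$ of order
$m-n$ lie in $\g_n$.

We claim that $\g_3$ cannot contain all cubics in two independent linear forms.
Suppose it does, and let $\ell$ range over the combinations of these forms. Put
$N_0=\dim R^3_x$. We show by induction on $j$ that every open set contains a set
$S$ of at most $2^jN_0$ points with the following property: every $\ell^n$ with
$2\le n\le2^j+2$ is the leading form at $x$ of some $f_\mu$, with $\mu$ of order
at most $j+1$ based on $S$. For $j=0$ this follows from (P). For the inductive
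step take the union of two mutually compatible such sets, and use (\ref{prod})
and $\Gamma_0(\ell^m,\ell^n)=mn|\ell|^2\ell^{m+n-2}$. The powers $\ell^n$ span a
space of dimension at least $4^j/2$, while the probes span one of dimension at
most $2^jN_0(j+2)^d$. For large $j$ this is a contradiction.

Regard $\g_2$ as a space of symmetric matrices. It is closed under squaring, so
it contains the spectral projections of its elements for nonzero eigenvalues.
Choose as many mutually orthogonal nonzero projections in $\g_2$ as possible.
They split a vector $t\in T_xM$ into components $t_1,\dots,t_r$ and a remainder
$t_0$. Since $\frac12\Gamma_0(|t_i|^2,\cdot)$ is the Euler operator in $t_i$,
both $\g_2$ and $\g_3$ are spanned by multihomogeneous elements. By maximality,
an element of $\g_2$ depending on $t_i$ alone is a multiple of $|t_i|^2$, and
one depending on $t_0$ alone is zero. A nonzero element bilinear in $t_0,t_i$
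would have a $\Gamma_0$-square with a nonzero component in $t_0$ alone. So
neither $\g_2$ nor $\g_3$ involves $t_0$.

Let $c\in\g_3$ be nonzero and multihomogeneous.
\begin{enumerate}
\item If $c$ depends on $t_i$ alone, all its derivatives are multiples of
$|t_i|^2$. Hence $t_i$ is one-dimensional and $c$ is a multiple of $t_i^3$.
\item If $c$ has degrees $(2,1)$ in $(t_i,t_j)$, then $c=|t_i|^2\ell(t_j)$. For
$v$ in the $i$th subspace,
$$\Gamma_0(c,\partial_vc)=4\langle v,t_i\rangle\ell^2+2|\ell|^2\langle v,t_i\rangle|t_i|^2 ,$$
and both summands lie in $\g_3$. By case 1, and the same argument with $i,j$
exchanged, $t_i$ and $t_j$ are one-dimensional and $\g_3$ contains all cubics in
them. This has been excluded.
\item If $c$ is trilinear in $t_i,t_j,t_l$, choose $v$ in the $l$th subspace
with $\partial_vc\ne0$. The component of $\Gamma_0(c,\partial_vc)$ of degrees
$(2,0,1)$ equals $|\nabla_{t_j}\partial_vc|^2\not\equiv0$ at $t_l=v$. This
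reduces to case 2.
\end{enumerate}
So $\g_3$ is spanned by the cubes of orthonormal covectors $\theta_a$. The two
closure properties in the first paragraph give the other $\g_n$. The $\theta_a$
are eigenvectors, with simple eigenvalues, of a general section of the bundle
spanned by the derivatives of $\g_3$. So they are locally analytic.
\end{pf}

\begin{lem}\label{foliate}
After shrinking $M$ to a coordinate box, each $\theta_a$ is proportional to the
differential of a coordinate $\lambda_a$, with range an interval $I_a$. For
$f\in W$,
$$\Gamma(f,\lambda_a)=v_a^f(\lambda_a)$$
with $v^f_a$ meromorphic on $I_a$. There are analytic coefficients
$\mathcal M,\mathcal N_a$ such that, for all $f\in W$ and all tangent vectors
$Y$,
\begin{equation}
Y(j^2f)=\mathcal M(Y)\,j^2f+\sum_aY(\lambda_a)\,(v^f_a)''\,\mathcal N_a .
\label{prolong}
\end{equation}
\end{lem}
\begin{pf}
By (\ref{prod}), differentiation along $\nabla f$ maps a set of functions whose
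jets span $R^3$ into $W$. So the local flow of $\nabla f$ preserves $R^3$ and
$\g_3$. It therefore preserves each line $\R\theta_a$, as these give the only
cubes in $\g_3$. With $\theta=\theta_a$ and $\phi=\theta(\nabla f)$, Cartan's
formula gives $Y\phi=-d\theta(\nabla f,Y)$ for $Y\in\ker\theta$.

Take $f$ with leading form $\theta^2/2$ at $x$. There $d\phi=\theta$,
$\nabla f=0$, and $\nabla_Y\nabla f=0$ for $Y\in\ker\theta$. For sections $Y,Y'$
of $\ker\theta$ it follows that $\theta([Y,Y'])=[Y,Y']\phi=0$ at $x$. The
Frobenius theorem gives $\lambda_a$. Each flow preserves the foliation by its
level sets, so $\Gamma(f,\lambda_a)$ depends only on $\lambda_a$.

By Lemma \ref{symbol}, the 2-jet and the numbers $(v^f_a)''$ are coordinates on
$R^3$. The derivative of the 2-jet along $Y$ is linear in the 3-jet, and on
$\theta_a^3$ it is $3\theta_a(Y)\theta_a^2$. This proves (\ref{prolong}).
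\end{pf}

It follows that
$K(\nabla\lambda_a,\nabla\lambda_b)=K_{ab}(\lambda_a(x),\lambda_b(y))$, with
$K_{ab}$ meromorphic on $I_a\times I_b$. This includes the diagonal of
$I_a\times I_a$, because for $d\ge2$ every pair of values is taken at points
$x\ne y$.

Fix $a$, and write $\lambda=\lambda_a$ and $A=|\nabla\lambda|^{-2}$. For
$y\in M$ let $\mu_j$ be the probe
$\phi\mapsto(A\nabla\lambda)^j\,\Gamma(\phi,\lambda)$ at $y$, so that
$\mu_j(f)=(v_a^f)^{(j)}(\lambda(y))$ for $f\in W$. Let $Z^n_y$ be the span of
$f_{\mu_0},\dots,f_{\mu_{n-1}}$. By (P) and Lemma \ref{symbol} it has dimension
$n$ and depends only on $\lambda(y)$. Let $\nu$ be compatible with $y$. The
expression $\Gamma(\Gamma(f_\nu,\phi),\lambda)$ is linear in $j^2\phi$.
Differentiating it $j$ times along $A\nabla\lambda$ and using (\ref{prolong})
gives
\begin{equation}
f_{\mu_j\triangleleft\nu}\in Z_y^{n+1}+J_y\qquad(j<n). \label{small}
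\end{equation}
Here $J_y$ is the finite-dimensional space of the $f_\mu$ with $\mu$ of order at
most two at $y$. Below, $C$ denotes various constants independent of $n$.

\begin{lem}\label{pole}
No point of the hypersurface $H=\{\lambda_a(x)=\lambda_a(y)\}$ lies in $\Omega$.
The $\lambda_a$ may be chosen with orthonormal gradients. After shrinking $M$,
the function $(s-t)^2K_{aa}(s,t)$ is then analytic and equal to a constant
$g_a\neq0$ on $s=t$.
\end{lem}
\begin{pf}
Suppose that $(x,y)\in H\cap\Omega$, and put $Z^n=Z^n_x=Z^n_y$. By (\ref{prod})
and (\ref{small}), the products $\Gamma(Z^n,Z^n)$ span a space of dimension at
most $n+C$. Take a point compatible with $x$ and $y$. The elements of $Z^n$ with
zero 2-jet there form a space of dimension at least $n-C$. Label a nonzero such
element by $(m,b)$ if its leading form is $\sum c_i\theta_i^m$ and $b$ is the
least index with $c_b\ne0$. The number of labels occurring in a space equals its
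dimension. Elements labelled $(m,b)$ and $(m',b)$ have a product labelled
$(m+m'-2,b)$. A set of $l$ integers has at least $2l-1$ pairwise sums, so the
products span a space of dimension at least $2(n-C)-k$. For large $n$ this is a
contradiction.

So $K$ has a pole of some order $p\ge1$ at a general point of $H$. As $K$ is
closed in each variable, the coefficient of $(\lambda(x)-\lambda(y))^{-p}$ on
$H$ is a multiple of $d\lambda\otimes d\lambda$. The multiple is
$c(\lambda)A(x)A(y)$, where $c$ is the leading coefficient of $K_{aa}$. By (L),
the Lie derivative of $K$ along $\nabla f$ has no pole along $H$. Setting its
leading coefficient to zero and letting $y\to x$ gives
$$\Gamma\big(f,\log|cA^2|\big)=(p-2)\,(v_a^f)'(\lambda).$$
Taking $f$ with leading form $\theta_a^2$ shows that $p=2$. Hence $d(cA^2)$ is
orthogonal to $R^1$.

It also belongs to $R^1$. Indeed, let $Y$ be a vector field annihilating $R^1$.
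Then $Y\lambda=0$, and
$[Y,\nabla\lambda]f=Y(v_a^f(\lambda))-\nabla\lambda(Yf)=0$ for all $f\in W$. So
$[Y,\nabla\lambda]$ annihilates $d\lambda\in R^1$, which says that $YA=0$.

Therefore $cA^2$ is constant and $A$ is a function of $\lambda$. Reparametrising
$\lambda$ makes $A=1$, and then $c$ is constant.
\end{pf}

For $f\in W$ define $w_f$ by $dw_f=df-\sum_av_a^f\,d\lambda_a$. It is constant
along each $\nabla\lambda_a$. If $j^2f=0$ at a point, then (\ref{prolong}) shows
that $f$ is locally constant on the common level set of the $\lambda_a$ through
that point. Hence $dw_f=0$. So the $w_f$ form a finite-dimensional space, and we
shrink $M$ to make them analytic. We record three consequences.

First, $K=\sum K_{ab}\,d\lambda_a\otimes d\lambda_b$ up to a kernel of finite
rank.

Second, each linear functional of $w_f$ is given by a probe at any prescribed
point. These probes define a fixed finite-dimensional subspace $F\subset W$. By
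(P), for a probe $\mu$ at $y$,
\begin{equation}
v_a^{f_\mu}\in\{v_a^f:f\in F\}+\operatorname{span}_{b,j}\big\{\partial_t^jK_{ab}(\cdot,t)|_{t=\lambda_b(y)}\big\}.
\label{span}
\end{equation}

Third, for $f,h\in W$ given by compatible probes,
$\Gamma(f,h)=\sum_b v_b^fv_b^h+\Gamma(w_f,w_h)$, and so
\begin{equation}
v_a^{\Gamma(f,h)}=(v_a^fv_a^h)'+\Gamma\big(\Gamma(w_f,w_h),\lambda_a\big).
\label{vprod}
\end{equation}
The last term ranges over a finite-dimensional space. Let $W^0=\{f:w_f=0\}$,
which has finite codimension in $W$. If $f\in W^0$ then the last term is absent
and $\Gamma(f,h)\in W^0$.

In the next three lemmas we allow complex coefficients. Put
$V_a=\{v_a^f:f\in W\}$ and $Z_y=\bigcup_nZ^n_y$. The image of $f_{\mu_j}$ in
$V_a$ has a pole of order $j+2$ at $\lambda_a(y)$. So we may identify $Z_y$ with
its image in $V_a$.

\begin{lem}\label{curve}
The ratios of elements of $V_a$ form an algebraic function field $\F_a$ in one
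variable. For any $y$, every nonzero element of $\F_a$ is a ratio of two
elements of $Z_y\cap W^0$. For $0\ne v\in V_a$ the field $\F_a(v^2)$ has degree
at most two over $\F_a$. On the compact Riemann surface $\Sigma_a$ of
$\F_a(v^2)$, the following are rational:
$$
q_a=d\lambda_a^2,\qquad \omega^f_a=v_a^f\,d\lambda_a,\qquad
\xi^f_a=\omega^f_a/q_a=v_a^f\,\partial_{\lambda_a}.
$$
So is $K_{ab}\,d\lambda_a\otimes d\lambda_b$ on $\Sigma_a\times\Sigma_b$. If the
degree is two, the covering involution $\iota$ changes the signs of $q_a$ and
$\omega_a^f$ and fixes $\xi_a^f$.
\end{lem}
\begin{pf}
We drop the index $a$ where possible. Let $v\in V$ come from a probe compatible
with $y$. By (\ref{prod}), (\ref{small}) and (\ref{vprod}), the functions
$(ve)'$ with $e\in Z^n_y$ lie in $Z^{n+1}_y$ plus a finite-dimensional space
independent of $n$. So if $\phi$ is a ratio of two such functions $v$, then
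\begin{equation}
\dim(Z^n_y+\phi Z^n_y)\le n+C. \label{almost}
\end{equation}
Let $\F_y$ be the ring of meromorphic functions on $I$ that multiply some
subspace of finite codimension in $Z_y$ into $Z_y$. By (\ref{almost}) it
contains these ratios. Each nonzero element of $\F_y$ is a ratio of two elements
of any given subspace of finite codimension in $Z_y$. Hence $\F_y=\F_{y'}$ for
compatible $y,y'$. Any finite set of points is compatible with some point. So
$\F=\F_y$ is independent of $y$, and is the field of all ratios of elements of
$V$.

Fix a nonconstant $\phi$ satisfying (\ref{almost}). The tensors
$\phi\otimes e-1\otimes\phi e$, with $e,\phi e\in Z^n_y$, span a subspace of
dimension at least $n-C$ in $\C(\phi)\otimes Z^n_y$. Multiplication sends them
to zero. Hence $\C(\phi)Z_y$ has finite dimension over $\C(\phi)$. Among the
subspaces $Z'$ of finite codimension in $Z_y$, choose one for which
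$L=\C(\phi)Z'$ has least dimension. For $\psi\in\F$ the subspace
$\{e\in Z':\psi e\in Z'\}$ still spans $L$, so $\psi L\subset L$. As $L\ne0$,
the field $\F$ is a finite extension of $\C(\phi)$.

Given $0\ne v\in V$, choose nonzero $e_i\in Z_{y_i}\cap W^0$, $i=1,2$, with the
three probes mutually compatible. By (\ref{vprod}), the functions $(ve_1)'$,
$(ve_2)'$ and $(e_1e_2)'$ lie in $V\subset v\F$. Therefore
$$
2v'=v\bigg(\frac{(ve_1)'}{ve_1}+\frac{(ve_2)'}{ve_2}-\frac{(e_1e_2)'}{e_1e_2}\bigg)\in\F .
$$
This holds for every element of $V$, so $v\,\partial_\lambda$ is a derivation of
$\F$.

For nonzero $v_a\in V_a$ and $v_b\in V_b$, the function
$\rho(s,t)=K_{ab}(s,t)/(v_a(s)v_b(t))$ lies in $\F_a$ for general fixed $t$, and
in $\F_b$ for general fixed $s$. It is therefore rational in both variables
together. To see this, let $p_1,p_2,\dots$ be a basis of an affine coordinate
ring for $\F_a$. For some $n$, the $2n$ functions $p_i\rho(\cdot,t)$ and $p_i$,
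$i\le n$, are linearly dependent for uncountably many $t$. The determinants of
their values at $2n$ points $s$ lie in $\F_b$, so they vanish identically. This
gives a linear relation with coefficients in $\F_b$, which can be solved for
$\rho$.

For $b=a$ and $v_a=v_b=v$, it follows that
$\rho\sim\rho_0(s)/(\phi(s)-\phi(t))^2$ along the diagonal, with $\rho_0\in\F$.
Lemma \ref{pole} gives $g_a\phi'^2=v^2\rho_0$, so
$v^4=g_a(v\phi')^2/\rho_0\in\F$. The remaining assertions follow from
$v\,d\lambda=v^2\,d\phi/(v\phi')$ and $q=(v\,d\lambda)^2/v^2$.
\end{pf}

From now on $K_{ab}$ denotes the bidifferential on $\Sigma_a\times\Sigma_b$.
Call an irreducible curve in this surface \emph{oblique} if it projects onto
both factors.

\begin{lem}\label{fixed}
The vector fields $\xi^f_a$ with $f\in F$ are holomorphic. After division by
$q_a$ in the first variable, $K_{ab}$ has no pole along any curve
$\{p\}\times\Sigma_b$.
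\end{lem}
\begin{pf}
Fix $p\in\Sigma_a$, with local coordinate $s$. Call $y\in M$ \emph{good} if, for
every $b$, no polar curve of $K_{ab}$ other than $\{p\}\times\Sigma_b$ passes
through $(p,\lambda_b(y))$. The good points form a dense open set. By
(\ref{span}), the poles at $p$ of $\omega^f_a$ and $\xi^f_a$ have bounded order
when $f$ comes from a probe based at good points. It suffices to show that these
$\xi_a^f$ have no pole at $p$.

Suppose that the greatest order of such a pole is $r\ge1$. For a tangent vector
$\zeta$, the coefficient of $s^{-r}$ in $\xi_a^{f_\zeta}$ defines a meromorphic
one-form on $M$. The coefficients for other probes are obtained by
differentiating it, so it is not zero. Hence the order $r$ is attained at a
dense open set of base points. Fix a good point $y$. Choose
$h_1,h_2,\ldots\in W$ attaining the order $r$, with good base points that are
compatible with each other and with $y$.

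Let $0\ne f_0\in Z_y\cap W^0$, and let $\omega_a^{f_0}$ have order $j-1$ at $p$.
Put $f_i=\Gamma(f_{i-1},h_i)$. These lie in $W^0$ and come from probes based at
good points. By (\ref{vprod}),
$\omega_a^{f_i}=d\big(\omega_a^{f_{i-1}}(\xi_a^{h_i})\big)$. So
$\omega_a^{f_i}$ has order $j-i(r+1)-1$, as long as none of the numbers
$j-(r+1),\dots,j-i(r+1)$ is zero. The orders are bounded below, so $r+1$ divides
$j$.

By Lemma \ref{curve}, $r+1$ then divides the order at $p$ of every nonzero
element of $\F_a$. This forces $r=1$, with $p$ a fixed point of $\iota$. But at
such a point a differential that changes sign under $\iota$ has even order,
whereas $j-1$ is odd.
\end{pf}

\begin{lem}\label{split}
After shrinking $M$, we have $u=u_1+u_0$ up to trivial terms, with $u_1$ and
$u_0$ real and as in Lemma \ref{suff}, and the first two relations in
(\ref{gram}) hold.
\end{lem}
\begin{pf}
By (L), the Lie derivative of $K_{ab}$ along $(\xi^f_a,\xi^f_b)$ has finite rank.
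It therefore has no oblique poles. Let $D$ be an oblique polar curve of
$K_{ab}$. Near a general point of $D$ choose coordinates on the two factors in
which $D=\{s=t\}$, and write
$K_{ab}=\big(c(s)(s-t)^{-n}+\cdots\big)\,ds\,dt$. The coefficient of
$(s-t)^{-n-1}$ in the Lie derivative gives $\xi_a^f=\xi_b^f=\xi(s)\partial_s$.
The next coefficient gives $\xi c'+(2-n)\xi'c=0$. This holds for linearly
independent $\xi$, so $n=2$ and $c$ is constant. The Lie derivative of
$ds\,dt/(s-t)^2$ is regular, so the same argument excludes a remaining simple
pole. Thus
\begin{equation}
K_{ab}=\frac{c_D\,ds\,dt}{(s-t)^2}+\text{regular terms}. \label{double}
\end{equation}

Apply $\xi^f_a=\xi^f_b$ with $\omega_a^f=K_{aa}(\cdot,s')$ and
$\omega^f_b=K_{ba}(\cdot,s')$, for $s'\in I_a$. By rationality the resulting
identity holds for all $s'\in\Sigma_a$. Comparing the poles at $s'=s$ shows that
$q_b/q_a$ equals the constant $m=c_D/g_a$ on $D$. So on $D$ we have
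$v_a^f/v_a^h=v_b^f/v_b^h$ and $(v_b^f)^2=m(v^f_a)^2$. These functions generate
the function fields of $\Sigma_a$ and $\Sigma_b$. Hence $D$ is the graph of an
isomorphism.

Put $a$ and $b$ in the same block if some isomorphism $\Sigma_a\to\Sigma_b$
identifies $\xi_a^f$ with $\xi_b^f$ for all $f$, and $q_a$ with a constant
multiple of $q_b$. Then $K_{ab}$ has no oblique poles when $a,b$ lie in
different blocks. Within a block, identify all the curves with one of them,
$\Sigma=\Sigma_1$, and put $q=q_1$. Then
$$q_a=m_aq,\qquad \omega_a^f=m_a\omega_1^f,\qquad K_{ab}=m_am_bK_{11}.$$
An automorphism preserving every $\xi_1^f$ fixes $\F_1$. So the only oblique
poles of $K_{11}$ are the diagonal and, if $\iota$ exists, its graph.

By Lemma \ref{fixed} and symmetry, the bivector $K_{11}/(q\otimes q)$ has no
other poles. Its leading coefficient on the diagonal is $g_1/q^2$, which is
therefore holomorphic away from the fixed points of $\iota$. At a fixed point
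choose $s$ with $\iota s=-s$. The bivector is then
$N(s,t)(s^2-t^2)^{-2}\partial_s\otimes\partial_t$, with $N$ holomorphic and odd
in each variable. So its leading coefficient $N(s,s)/4s^2$ is holomorphic there
too. Thus $1/q$ is a nonzero holomorphic section of $T\Sigma^{\otimes2}$, and
$\Sigma$ has genus at most one. There are three cases.
\begin{enumerate}
\item[A.] The genus is one. Then $q=dX^2$ for a flat coordinate $X$. Every
involution preserves $q$, so $\iota$ does not exist.
\item[B.] The genus is zero and $\iota$ does not exist. Then $q=dX^2/P(X)$ with
$\deg P\le4$.
\item[Q.] The genus is zero and $\iota$ exists. Choose $X$ so that
$\iota X=-X$. Then $q=dX^2/P(X)$ with $P$ odd and $\deg P\le4$.
\end{enumerate}
With $E$ as in the table, $d_sd_t\log E(s,t)$ is respectively
$$
\wp(s-t)\,ds\,dt,\qquad\frac{ds\,dt}{(s-t)^2},\qquad
\frac{ds\,dt}{(s-t)^2}+\frac{ds\,dt}{(s+t)^2}.
$$
By (\ref{double}), and the change of sign under $\iota$ in case Q, the
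difference $K_{11}-g_1\,d_sd_t\log E$ has no oblique poles.

Let $X_a$ be the composite of $\lambda_a$, the map $I_a\to\Sigma$, and $X$. The
equation $d\lambda_a^2=m_a\,dX_a^2/P(X_a)$ gives the first relation in
(\ref{gram}). Define $u_1$ as the first sum in (\ref{form}), with
$g_{\mathcal B}=g_1$ for each block. The $(a,b)$ component of $d_xd_yu_1$ is a
sum over the oblique polar curves $D$ of $K_{ab}$. The summand is $c_D$ times
the kernel $\wp(s-t)\,ds\,dt$ or $ds\,dt/(s-t)^2$ of $\Sigma_a$, transported by
$D$. These two kernels do not depend on the choice of flat or projective
coordinate. So $d_xd_yu_1$ is canonically determined by the real tensor $K$, and
is real.

Put $u_0=u-u_1$, and let $f^0$ be a general first derivative of $u_0$ with
respect to $y$. By (\ref{span}) and Lemma \ref{fixed}, on each block the
vector fields $\Gamma(f^0,\lambda_a)\partial_{\lambda_a}$ are all equal to one
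holomorphic vector field on $\Sigma$. In case Q it is $\iota$-invariant. Such
fields are exactly the $\eta(X)\partial_X$ in the table. They form a
finite-dimensional space, and so do the $w_f$. Hence $u_0$ has finite rank, and
the second relation in (\ref{gram}) holds.
\end{pf}

By Lemma \ref{suff}, $u_0$ is itself a solution. It remains to deal with this
part.

\begin{lem}\label{finite}
Let $u_0=\sum_{i,j=1}^lc_{ij}Y_i(x)Y_j(y)$ satisfy (\ref{main}). Suppose that
$(c_{ij})$ is real, symmetric and invertible, and that the $Y_i$ are real,
analytic and linearly independent modulo constants. Then each $\Gamma(Y_i,Y_j)$
is constant.
\end{lem}
\begin{pf}
The space $W$ of $u_0$ is the span of the $Y_i$ modulo constants. We identify
$p\in\R^l$ with $p\cdot Y\in W$. By (\ref{prod}), $\Gamma(Y_i,Y_j)=G_{ij}(Y)$
with $G$ an affine matrix function on $\R^l$. So $\Gamma$ induces a commutative
product $*$ on $W$. The form $Q(f_\mu,f_\nu)=\mu(f_\nu)$ is symmetric and
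nondegenerate, and (\ref{main}) says that
\begin{equation}
Q(p_1*p_2,p_3)+Q(p_2*p_3,p_1)+Q(p_3*p_1,p_2)=0. \label{cubic}
\end{equation}

Consider all analytic maps $\pi$ into $\R^l$, defined on open subsets of the
complete manifold containing $M$, such that
$\Gamma(\pi_i,\pi_j)=G_{ij}(\pi)$. Let $\mathcal R$ be the closure of the union
of their images. Then $G\ge0$ on $\mathcal R$. We claim that $\mathcal R$ is
invariant under the flow of each affine vector field $\chi_p=G(\cdot)p$.

Let $p(t)$ solve $\dot p=-\frac12p*p$, $p(0)=p$, for $|t|\le\epsilon$. Let
$\Phi_t$ be the affine flow of $\chi_{p(t)}$. Given $\pi$, put $S_t=p(t)\cdot\pi$
and $\varphi_t(x)=\exp_x(t\nabla S_0)$. By completeness $\varphi_t$ is defined
for all $t$. The function $\partial_tS+\frac12|\nabla S|^2$ depends only on $t$,
so the integral curves of $\nabla S_t$ are geodesics. Hence
$\pi\circ\varphi_t=\Phi_t\circ\pi$ near any given point, for small $t$. Thus the
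Gram matrix of the differentials of $\Phi_t\circ\pi$, in the metric pulled back
by $\varphi_t$, is $G(\Phi_t\circ\pi)$. By analyticity this persists for
$|t|\le\epsilon$ wherever $d\varphi_t$ is invertible. For given $x$ this
excludes only finitely many $t$. For the others,
$\Phi_t\circ\pi\circ\varphi_t^{-1}$ is locally another map of the kind
considered. So $\Phi_t\mathcal R\subset\mathcal R$ for $|t|\le\epsilon$. As
$(\Phi_{t/n})^n$ converges to the flow of $\chi_p$, the claim follows.

Suppose that $G$ is not constant. If $G$ were invertible throughout
$\mathcal R$, the claim would make $\mathcal R$ open, hence equal to $\R^l$. But
an affine $G$ that is nonnegative on all of $\R^l$ is constant. So
$\mathcal K=\ker G(y_0)\ne0$ for some $y_0\in\mathcal R$. For $h\in\mathcal K$
the affine function $h^TGh$ attains its minimum over $\mathcal R$ at $y_0$. Its
derivative along every $\chi_p$ vanishes there, which says that
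$h*h\in\mathcal K$. Moreover $h*h\ne0$ if $h\ne0$. Otherwise $h^TGh$ would be
constant, hence zero, and $h\cdot Y$ would be constant.

The map $h\mapsto h*h/|h*h|$ on the unit sphere of $\mathcal K$ is even. It is
therefore not homotopic to the identity, as the degree modulo two shows. So it
sends some $h$ to $-h$. Rescaling $h$ gives $e\ne0$ with $e*e=e$.

By (\ref{cubic}), $Q(e,p+2e*p)=0$ for all $p$. As $Q$ is nondegenerate,
multiplication by $e$ has the eigenvalue $-\frac12$. Adding constants to $e$ and
to an eigenvector, we obtain nonconstant affine functions $e,f$ on $\R^l$ with
$\chi_ee=e$ and $\chi_ef=-\frac12f$. Follow the flow of $-\chi_e$ from a point of
$Y(M)$ where $f\ne0$. The trajectory $y(t)$ stays in $\mathcal R$, and along it
$e$ decays like $\exp(-t)$ while $|f|$ grows like $\exp(t/2)$. But the
Cauchy--Schwarz inequality for $G\ge0$ gives
$$|\dot y_i|\le\sqrt{e(y)\,G_{ii}(y)}\le C\exp(-t/2)\,(1+|y|)^{1/2}.$$
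So the trajectory is bounded, which contradicts the growth of $f$.
\end{pf}

\begin{pf}[Proof of Theorem 2]
Apply Lemmas \ref{line}--\ref{finite} inside the given open set. The constant
matrix $\Gamma(Y_i,Y_j)$ is positive definite, since the $Y_i$ are independent
modulo constants. A linear change of the $Y_i$ makes it the identity and makes
$(c_{ij})$ diagonal. The converse is Lemma \ref{suff}.
\end{pf}

\begin{pf}[Proof of Theorem 1]
When $d=1$, the relations (\ref{gram}) allow at most one $X_a$ and at most one
$Y_i$. We may absorb $m_a$ into the other parameters and take $Y=x$. If there is
no $Y$, or no $X$, or the block has type A, we obtain one of the listed forms.
Otherwise $X'=\eta(X)$, so $P=\eta^2$. This is impossible in type Q. In type B a
M\"obius transformation of $X$, which changes $u$ only by trivial terms, gives
$X=x$ or $X=e^{\kappa x}$. These are the degenerate cases of (A). The formula
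for $K$ extends over the connected set $x<y$ by continuation, and to $x>y$ by
symmetry.
\end{pf}

\begin{pf}[Proof of Corollary 1]
For $d\ge2$ the hypersurface in Lemma \ref{pole} contains points off the
diagonal. So $k=0$, and $K=\sum c_i\,dY_i\otimes dY_i$ on some $U\times U$, with
all $c_i\ne0$. Each $Y_i$ equals $f_\mu$ on $U$, for a probe $\mu$ at any
prescribed point of $U$. This $f_\mu$ is analytic on $M$ away from that point.
Using two different points extends $Y_i$ analytically to all of $M$. The formula
for $K$ and the relations $\Gamma(Y_i,Y_j)=\delta_{ij}$ persist by continuation.
Integrating the formula for $K$ over the connected complement of the diagonal
gives the stated form of $u$.

On a compact manifold $Y_i$ would have a critical point, so none can occur. On
$\R^d$ the gradient lines of $Y_i$ are straight, and along them its Hessian
evolves as $B(1+tB)^{-1}$, where $B$ is the initial Hessian. This must be finite
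for all real $t$, so $B=0$.
\end{pf}

\section{Acknowledgements}
The problem is the one that motivates \cite{BB}. Obtaining a curve from a space
of functions with few products is in the spirit of the Freiman-type theorems of
\cite{BCZ}, and recovering it from an almost invariant subspace is familiar from
soliton theory \cite{SW}. The argument that a separately rational function is
rational is classical; see \cite{Pa}. The topological argument for an idempotent
is that of \cite{KY}.

\end{document}
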